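# A square-root law for the supervised learning of quantum circuit outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical experiments have indicated that the cost of learning the outputs of a layered quantum circuit grows exponentially with the inter-layer variance of its random angles. Here we determine the optimal scaling for circuits with arbitrary, unknown fixed gates. Let $s$ be the total variance of the rotations and $\varepsilon$ the root-mean-square error. For Gaussian angles, the number of training circuits is $\exp[\Theta(\sqrt{s\ln(1/\varepsilon)})]$, up to factors polynomial in the depth and in $1/\varepsilon$. The same law holds for uniform angles in sufficiently deep circuits. The upper bound is attained by a linear recurrent network whose width does not depend on the number of qubits or gates. The lower bound applies to every learner, even one that obtains exact outputs at angles of its choice. We also give a training algorithm with a corresponding running time. For $m$ independent Pauli rotations, it extends polynomial-time classical surrogates from patches of radius $1/\sqrt m$ to patches of radius $(\ln m)/\sqrt m$.

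## 1 Introduction

Classical models trained on labeled examples can predict expectation values of quantum circuits without running them again [1, 2]. It is then natural to ask which property of a circuit sets the amount of data they need. Cantori and Pilati [3] examined this question for layers of CNOT gates alternated with random rotations. When one angle of variance $\sigma^2$ is drawn for each layer, they found that the training set needed for a coefficient of determination $R^2\ge0.99$ follows a fit $K\simeq a\exp(b\sigma^2)$. This finding is numerical and concerns a specific network and circuit size.

Rigorous results are available in neighboring settings. Du, Hsieh and Tao [4] showed that Clifford circuits with tunable rotations can be learned from a number of examples polynomial in the gate count, although not always efficiently. Their efficient method requires small gradients, and Liao et al. [5] extended it to noisy devices. Lu et al. [6] obtained nearly optimal bounds for Hamiltonian dynamics with a constant number of parameters.

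The closest result is due to Lerch et al. [7]. For general circuits with $m$ angles, uniform in a cube of half-width $r=O(1/\sqrt m)$, they construct a polynomial-time surrogate of constant error by Taylor expansion. Larger cubes require a growing order of expansion, at superpolynomial cost. Tensor-train surrogates were proposed by Nair and Ferrie [8] and by Shin, Sweke and Eisert [9]. Their guarantees depend on a compressibility that is assumed, or derived from conditions such as limited Pauli spreading.

The goal of this article is to find the optimal dependence on the variance with no assumption on the fixed gates. We prove that the logarithm of the cost grows as the *square root* of the total variance, and that no learner can do better. The main step is a dimension-independent differential inequality. It controls how many functions of the past angles can be read accurately from the quantum state.

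Section 2 defines the circuits and the networks. Section 3 gives the upper and lower bounds on the training-set size, and Section 4 treats the running time. Section 5 discusses the implications and limitations. The two longer proofs are in Appendices A and B.

## 2 Methods

### 2.1 Quantum circuit architecture

We consider $N$ qubits and $P$ layers:

$$
|\psi_0\rangle=V_0|0\rangle^{\otimes N},\qquad |\psi_p\rangle=U_p|\psi_{p-1}\rangle,\qquad U_p=V_p\,e^{-i\theta_pH_p}.
$$

The unitaries $V_p$ and the Hermitian generators $H_p$ are arbitrary. The target is

$$
f(\Theta)=\langle\psi_P|O|\psi_P\rangle,\qquad \Theta=(\theta_1,\dots,\theta_P),
$$

for a Hermitian $O$ with $\|O\|\le1$. Our upper bounds do not depend on $N$, so they also cover fixed noise channels, by dilation.

The angles are independent and centered, since their means can be absorbed in the $V_p$. Each $\theta_p$ is Gaussian or uniform, with variance $\sigma_p^2$. Let the spectrum of $H_p$ lie in an interval of length $\Delta_p$, and set

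$$
s_p=\Delta_p^2\sigma_p^2,\qquad s=\sum_p s_p,\qquad t=\sum_{p:\ \theta_p\text{ uniform}}\min\{s_p^{3/2},s_p\}.
$$

We call $s$ the total variance. The correction $t$ vanishes for Gaussian angles and never exceeds $s$. Two families are of particular interest.

i) **Global rotations.** Here $H_p=\frac12\sum_nY_n$, $\sigma_p=\sigma$, and $O$ is the magnetization $m_z=\frac1N\sum_nZ_n$. Then $s=PN^2\sigma^2$ and $t\le s^{3/2}/\sqrt P$. The inter-layer configuration of Ref. [3] is the case of uniform angles, with $V_p$ a fixed rotation followed by CNOT gates.

ii) **Patches.** Here there are $P=m$ Pauli rotations, with angles uniform in $[-r,r]$. Then $s=mr^2/3$ and $t\le mr^3$.

### 2.2 Network architecture

We use linear recurrent networks, also known as tensor trains or matrix product states:

$$
h(\Theta)=e_1^{T}G_1(\theta_1)G_2(\theta_2)\cdots G_P(\theta_P)\,e_1 .
$$

Each $G_p$ is a real $\chi\times\chi$ matrix of polynomials of degree less than $d$. We call $\chi$ the width. The network is *normalized* if $\mathbb E\,G_pG_p^T\preceq I$ for every $p$.

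A training example is a pair $(\Theta,y)$ with $y\in[-1,1]$ and $\mathbb E[y\mid\Theta]=f(\Theta)$. Labels are independent given the angles. This includes both exact values and single measurement shots. The learner knows the angle distributions and the numbers $\Delta_p$, but nothing else about the circuit.

The error of $h$ is $\|h-f\|=[\mathbb E(h-f)^2]^{1/2}$, so that $R^2=1-\|h-f\|^2/\operatorname{Var}f$. For $0<\varepsilon\le1/2$, define

$$
L=\ln(1/\varepsilon),\qquad \Lambda=L+t,\qquad B=\exp\big(\sqrt{s\Lambda}+\Lambda\big).
$$

The letters $c$ and $C$ denote positive absolute constants that may change between occurrences. Dividing $\varepsilon$ by a constant replaces $B$ by at most $B^C$. For the upper bounds it therefore suffices to reach error $O(\varepsilon)$.

## 3 Accuracy of supervised learning

### 3.1 Sufficient number of training circuits

**Theorem 1.** *For every circuit of Section 2.1 there is a normalized network with error at most $\varepsilon$, width $\chi\le B^C$, and $d\le C[s+\ln(P/\varepsilon)]$.*

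**Theorem 2.** *There is a learner that, for every such circuit, reaches error at most $\varepsilon$ with probability at least $0.9$ from*

$$
K\le P\ln^2(2P)\,B^C
$$

*independent random examples.*

Both theorems follow from one compression statement. Call finite-dimensional subspaces $\mathcal R_p\subset L^2(\theta_{p+1},\dots,\theta_P)$, $0\le p\le P$, *nested* if $\mathcal R_P$ consists of the constants and

$$
\mathcal R_p\subset L^2(\theta_{p+1})\otimes\mathcal R_{p+1}.
$$

Let $\Pi_p$ be the orthogonal projector onto $\mathcal R_p$, acting as the identity on $\theta_1,\dots,\theta_p$. Then $\Pi_0\preceq\Pi_1\preceq\dots\preceq\Pi_P=I$.

**Proposition 1.** *There is an integer $\chi\le B^C$, depending only on $s,t,\varepsilon$, with the following property. For every circuit there are subspaces $\mathcal V_p\subset L^2(\theta_1,\dots,\theta_p)$ of dimension at most $\chi$, with orthogonal projectors $\Phi_p$, such that every nested sequence satisfies*

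$$
\|f-\Pi_0f\|^2\le\varepsilon^2+\sum_{p=0}^{P-1}\|\Phi_p(\Pi_{p+1}-\Pi_p)f\|^2 .\tag{1}
$$

The proof is in Appendix A. Notice that the term $\varepsilon^2$ appears once, rather than once per layer.

We also need a polynomial truncation. Let $T_p$ project onto polynomials of degree less than $d$ in $\theta_p$. Since $\|[H_p,A]\|\le\Delta_p\|A\|$, we have $|\partial_p^df|\le\Delta_p^d$. Both angle distributions satisfy $\mathbb E\theta_p^{2d}\le(2\sigma_p^2)^dd!$. For $0<\lambda<1$, Taylor's theorem thus gives

$$
\|(I-T_p)f\|^2\le\frac{(2s)^d}{d!}\le\lambda\qquad\text{for } d=\lceil15s+\ln(1/\lambda)\rceil .\tag{2}
$$

*Proof of Theorem 1.* We work from right to left, as in the tensor-train decomposition of Oseledets [10]. Given $\mathcal R_{p+1}$, let $\mathcal R_p$ be spanned by the partial inner products of $\Pi_{p+1}f$ with the elements of $\mathcal V_p$. These spaces are nested and have dimension at most $\chi$. Every term of the sum in Eq. (1) vanishes, so $\|f-\Pi_0f\|\le\varepsilon$.

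Let $u_p$ be a column vector listing an orthonormal basis of $\mathcal R_p$. Nesting means that $u_{p-1}=G_p(\theta_p)u_p$, with $\mathbb E\,G_pG_p^T=I$. The coefficient vector of $\Pi_0f$ in the basis $u_0$ has norm at most one, and we absorb it in $G_1$. Padding with zeros gives a normalized product of $\chi\times\chi$ matrices.

Finally, apply $T_1\cdots T_P$ with $\lambda=\varepsilon^2/P$. This projects the entries of each $G_p$ and preserves normalization. By Eq. (2), it adds at most $\varepsilon$ to the error. ∎

*Proof of Theorem 2.* The norm $\|\mathbb E\,GG^T\|^{1/2}$ is submultiplicative for independent matrices. Changing each factor of a normalized network by $\varepsilon/P$ in this norm therefore changes the function by at most $\varepsilon$. By the usual volume bound, the normalized networks have an $\varepsilon$-cover $\mathcal N$ with

$$
\ln|\mathcal N|\le Pd\chi^2\ln(3P/\varepsilon).
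$$

Clip its elements to $[-1,1]$, and output the one with the least empirical squared loss.

For each candidate $h$, the excess loss $(h-y)^2-(f-y)^2$ has mean $\|h-f\|^2$, modulus at most $4$, and second moment at most $16\|h-f\|^2$. Apply Bernstein's inequality and a union bound. With probability $0.9$, every empirical mean is within

$$
\tfrac12\|h-f\|^2+C\ln(20|\mathcal N|)/K
$$

of its expectation. The output then has squared error at most $12\varepsilon^2+C\ln(20|\mathcal N|)/K$. Take $K=\lceil\varepsilon^{-2}\ln(20|\mathcal N|)\rceil$, and use $s\le B^C$. ∎

### 3.2 Necessary number of training circuits

The square root in the exponent cannot be improved.

**Theorem 3.** *There are constants $c,\varepsilon_0>0$ such that the following holds. Let $\varepsilon\le\varepsilon_0$, $s\ge L$, $P\ge s$ and $N\ge s^2$. Consider the global-rotation circuits with these parameters, with Gaussian or uniform angles. A learner that reaches error $\varepsilon$ with probability at least $1/4$ on all of them needs at least*

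$$
\exp\big(c\sqrt{sL}\big)
$$

*examples. This holds even if it chooses the angles adaptively and receives exact labels.*

The proof is in Appendix B. Let $K^*$ be the least number of random examples sufficient to learn all global-rotation circuits with probability $0.9$.

**Corollary.** *Under the hypotheses of Theorem 3, suppose that the angles are Gaussian, or that they are uniform and $P\ge s^3$. Then*

$$
c\sqrt{s\ln(1/\varepsilon)}\ \le\ \ln K^*\ \le\ C\sqrt{s\ln(1/\varepsilon)}+C\ln P .\tag{3}
$$

*In particular, at fixed $\varepsilon$, the number $K^*$ is polynomial in $P$ if and only if $s=O(\ln^2P)$.*

*Proof.* In both cases $t\le1$. Since $L\le s$, Theorems 2 and 3 give Eq. (3). ∎

Thus, at fixed accuracy, the optimal exponent is of order $N\sigma\sqrt P$. It is linear in the standard deviation of the angles, whereas the fit of Ref. [3] is linear in their variance.

Theorem 2 also shows when an exponential law can survive optimal training. The criterion $R^2\ge0.99$ corresponds to $\varepsilon^2=\operatorname{Var}f/100$. Suppose that $\ln P=o(s)$, and that the angles are Gaussian, or uniform with $N\sigma\to0$, so that $t=o(s)$. Then $e^{\Omega(s)}$ examples can be necessary only if $\operatorname{Var}f=e^{-\Omega(s)}$. In this regime, an exponential cost requires an exponentially small signal.

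## 4 Computational cost of training

The minimization in Theorem 2 is an exhaustive search. It can be avoided if the examples come in pairs. A *pair at cut $p$* consists of two labeled circuits that share $\theta_1,\dots,\theta_p$ and have independent remaining angles. Each member has the original input distribution.

**Theorem 4.** *Given pairs at every cut, a classical algorithm finds a network with error at most $\varepsilon$, with probability at least $0.9$. It uses $(PB)^C$ examples and arithmetic operations. One shot per circuit suffices, and all angles can be drawn in advance.*

*Proof.* Take $\chi$ from Proposition 1, $\lambda=\varepsilon^2/(P\chi)$, and $d$ from Eq. (2). We construct nested spaces with $\dim\mathcal R_p\le1/\lambda$ for $p\ge1$. Each step uses $J=\lceil10Pd^2/\lambda^4\rceil$ fresh pairs.

Suppose that $\mathcal R_{p+1}$ has been constructed, with $p\ge1$. Write $x=(\theta_1,\dots,\theta_p)$, and let $z$ denote the remaining angles. Let $u(z)$ list an orthonormal basis of the tensor product of $\mathcal R_{p+1}$ with the polynomials of degree less than $d$ in $\theta_{p+1}$. This basis is known explicitly and has at most $d/\lambda$ elements. Define

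$$
v(x)=\mathbb E_z[f(x,z)u(z)],\qquad \Sigma=\mathbb E_x[v(x)v(x)^T].
$$

Bessel's inequality gives $\operatorname{tr}\Sigma\le1$.

A pair $(x,z,y)$, $(x,z',y')$ provides the unbiased estimate $yy'u(z)u(z')^T$ of $\Sigma$. Its mean squared Frobenius norm is at most $(d/\lambda)^2$. By Markov's inequality, the symmetrized average $\hat\Sigma$ satisfies $\|\hat\Sigma-\Sigma\|\le\lambda$, except with probability $1/(10P)$.

Let $\mathcal R_p$ be spanned by the functions $a^Tu$, where $a$ runs over the eigenvectors of $\hat\Sigma$ with eigenvalue at least $2\lambda$. The compression of $\Sigma$ to these eigenvectors is at least $\lambda$, so there are at most $1/\lambda$ of them. Its compression to their orthogonal complement is at most $3\lambda$. Hence each of the at most $\chi$ orthonormal directions in $\mathcal V_p$ sees a discarded squared norm of at most $3\lambda$. The polynomials of higher degree contribute at most another $\lambda$, by Eq. (2). Therefore

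$$
\|\Phi_p(\Pi_{p+1}-\Pi_p)f\|^2\le4\chi\lambda .
$$

At $p=0$, let $\mathcal R_0$ be the whole span of $u$, and estimate the coefficients $\mathbb E[fu]$ by averaging $J$ values of $yu$. The squared estimation error is at most $\lambda$, except with probability $1/(10P)$.

By Eq. (1), the total squared error is at most $\varepsilon^2+4P\chi\lambda+\lambda\le6\varepsilon^2$. The algorithm never needs the spaces $\mathcal V_p$, and it stops if a dimension bound fails. Its cost is polynomial in $P$, $d$ and $1/\lambda$. ∎

For the patches of Section 2.1, Theorem 4 gives time polynomial in $m$ in each of the regimes

$$
r=O\Big(\frac{\ln m}{\sqrt m}\Big),\ \ \varepsilon=\Theta(1),\qquad\text{and}\qquad r=O\Big(\sqrt{\frac{\ln m}{m}}\Big),\ \ \varepsilon=m^{-O(1)}.
$$

In both, $t\to0$. For independent rotation angles, this improves the radius and the accuracy of the general guarantee of Ref. [7]. That guarantee also allows a parameter to recur at different times, which ours does not.

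## 5 Conclusions

We have determined the optimal number of training circuits, up to constants in the exponent, for layered circuits with independent angles and arbitrary fixed gates. The resulting law, Eq. (3), is a stretched exponential in the inter-layer variance. The upper bounds apply to the inter-layer circuits of Ref. [3] at every size. They do not conflict with the finite-size fit reported there, which concerns a particular network and training method.

Some limitations should be kept in mind. The lower bound is a worst case over the fixed unitaries. Its instances can require many elementary gates, as Ref. [4] leads one to expect, and it says nothing about the particular CNOT circuit. We do not claim that it is attained by single-qubit generators. For uniform angles, the upper bound is always at most $P\ln^2(2P)\,e^{O(s+L)}$, but we have matched it with the lower bound only when $t=O(L)$.

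Finally, the intra-layer configuration of Ref. [3] reuses each angle in every layer, and so lies outside our model. That case remains open, as does efficient training from unpaired examples.

## Appendix A: Compression of the circuit output

### A.1 Two quadratic forms

Write $\langle A\rangle_\psi=\langle\psi|A|\psi\rangle$. For a probability distribution $\mu$ of states and a positive definite matrix $\tau$, define two forms on the real space of Hermitian matrices:

$$
S(A_1,A_2)=\int\langle A_1\rangle_\psi\langle A_2\rangle_\psi\,d\mu(\psi),\qquad Q_\tau(A_1,A_2)=\operatorname{tr}(A_1\tau^{1/2}A_2\tau^{1/2}).
$$

We abbreviate $S(A,A)$ to $S(A)$, and likewise for $Q_\tau$.

The Wigner–Yanase theorem [11] states that $\tau\mapsto Q_\tau(A)$ is concave on positive semidefinite matrices. This function is also nonnegative and homogeneous of degree one. It is therefore superadditive and increasing. Moreover, $Q_\tau(O)\le\|O\|^2\operatorname{tr}\tau$.

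Choose a $Q_\tau$-orthonormal basis $O_a$ such that $S(O_a,O_b)=r_a\delta_{ab}$, with $r_1\ge r_2\ge\dots\ge0$. The functions $f_a(\psi)=\langle O_a\rangle_\psi$ are orthogonal in $L^2(\mu)$, with squared norms $r_a$. They are analogous to the eigentasks of Hu et al. [12]. Fix an integer $q\ge3$ and set

$$
Z(S,\tau)=\sum_ar_a^q .
$$

The same definition applies to any positive semidefinite form $S$. The quantity $Z$ is increasing in $S$, and

$$
Z(\alpha S,\beta\tau)=(\alpha/\beta)^qZ(S,\tau),\qquad Z\Big(\sum_jS_j,\sum_j\tau_j\Big)\le\sum_jZ(S_j,\tau_j).\tag{A1}
$$

To prove the inequality, view the forms as operators and put $Q=Q_{\sum_j\tau_j}$. Since $Q\succeq\sum_jQ_{\tau_j}$, the column operator $M$ with blocks $Q_{\tau_j}^{1/2}Q^{-1/2}$ is a contraction. Then

$$
Q^{-1/2}\Big(\sum_jS_j\Big)Q^{-1/2}=M^T\Big(\bigoplus_jQ_{\tau_j}^{-1/2}S_jQ_{\tau_j}^{-1/2}\Big)M,
$$

and contractions do not increase Schatten norms.

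Let $S_p$ be the form associated with the distribution of $\psi_p$.

**Lemma 1.** *Let $\zeta=s/(q-1)^2+Ct$. There are positive definite matrices $\tau_0,\dots,\tau_P$ such that*

$$
\tau_p\succeq\mathbb E\,U_p\tau_{p-1}U_p^\dagger,\qquad \operatorname{tr}\tau_p\le2e^{\zeta},\qquad Z(S_p,\tau_p)\le e^{q\zeta}.
$$

We start from $\tau_0=|\psi_0\rangle\langle\psi_0|+2^{-N}I$, for which $\operatorname{tr}\tau_0=2$ and $Z\le1$. A fixed unitary $V_p$ is handled by conjugating both the states and $\tau$. It remains to treat one rotation $e^{-i\theta H}$. We write

$$
A^\theta=e^{i\theta H}Ae^{-i\theta H},\quad A'=i[H,A],\quad \tau^\theta=e^{-i\theta H}\tau e^{i\theta H},\quad S^\theta(A)=S(A^\theta).
$$

### A.2 Proof of Lemma 1 for a Gaussian layer

Shift and rescale $H$ so that $\|H\|\le1$ and the angle has variance $s_p/4$. Let this variance grow continuously from zero, and denote derivatives with respect to it by a dot. The heat equation gives

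$$
\dot S(A)=S(A')+S(A'',A).
$$

We evolve $\tau$ according to

$$
\dot\tau=-\tfrac12[H,[H,\tau]]+\eta H\tau H,\qquad \eta=\frac4{(q-1)^2}.
$$

The first term generates the Gaussian average, and the second is a positive map. By Duhamel's formula, $\tau$ stays above the Gaussian average of its initial value, and so stays positive definite. Its trace grows at relative rate at most $\eta$.

We will prove that $\dot Z\le q\eta Z$. Integration then shows that the layer multiplies both $\operatorname{tr}\tau$ and $Z^{1/q}$ by at most $\exp[s_p/(q-1)^2]$, as required.

*Step 1: growth of $Q=Q_\tau$.* Fix $A$, and let $\ell$ be the differential of $\tau\mapsto Q_\tau(A)$ at the current $\tau$. Concavity and homogeneity give $\ell(\omega)\ge Q_\omega(A)$ for all $\omega\succeq0$, with equality at $\omega=\tau$. Thus $\ell(\tau^\theta)-Q(A^\theta)$ has a minimum at $\theta=0$, and its second derivative there is nonnegative.

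Also $(H\tau^{1/2}H)^2\preceq H\tau H$. Operator monotonicity of the square root gives $H\tau^{1/2}H\preceq(H\tau H)^{1/2}$, and hence $\ell(H\tau H)\ge Q(HAH)$. Together, these facts yield

$$
\dot Q(A)\ge Q(A')+Q(A'',A)+\eta\,Q(HAH).
$$

*Step 2: growth of $Z$.* Differentiating $Z=\operatorname{tr}(Q^{-1}S)^q$ gives

$$
\dot Z=q\sum_ar_a^{q-1}\big[\dot S(O_a)-r_a\dot Q(O_a)\big].
$$

The terms containing $O_a''$ cancel, because $S(\cdot,O_a)=r_aQ(\cdot,O_a)$. Write $O_a'=\sum_bD_{ab}O_b$ and $y_a^2=Q(HO_aH)$, with $y_a\ge0$. Then

$$
\frac{\dot Z}{q}\le\sum_{a,b}D_{ab}^2(r_b-r_a)r_a^{q-1}-\eta\sum_ar_a^qy_a^2 .\tag{A2}
$$

Define

$$
W_{ab}=\sqrt{r_ar_b}\,(D_{ba}-D_{ab}),\qquad \Gamma_{ab}=\sum_{j=0}^{q-2}r_a^jr_b^{q-2-j}.
$$

The arithmetic–geometric mean inequality gives $\Gamma_{ab}^2\ge(q-1)^2(r_ar_b)^{q-2}$. For $0\le\alpha<\beta$ and real $u,v$, completing the square gives

$$
\alpha u^2-\beta v^2\le\frac{\alpha\beta}{\beta-\alpha}(u-v)^2 .
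$$

Take $\alpha=r_a^{q-1}$ and $\beta=r_b^{q-1}$ for a pair with $r_a<r_b$. The two terms of this pair in the double sum of Eq. (A2) add up to at most

$$
\frac{(D_{ab}-D_{ba})^2(r_ar_b)^{q-1}}{\Gamma_{ab}}\le\frac{W_{ab}^2\Gamma_{ab}}{(q-1)^2}.
$$

Pairs with $r_a=r_b$ contribute zero. Consequently,

$$
\frac{\dot Z}{q}\le\frac{\eta}{8}\sum_{a,b}W_{ab}^2\Gamma_{ab}-\eta\sum_ar_a^qy_a^2 .\tag{A3}
$$

*Step 3: a diamagnetic inequality.* We bound the first sum by adding a phase to a nonnegative kernel. The idea comes from diamagnetic inequalities and Gaussian domination in statistical mechanics [13, 14].

The matrices $\tau^{1/4}O_a\tau^{1/4}$ form a Hilbert–Schmidt orthonormal basis. For all vectors $\psi,\phi$, we therefore have

$$
k(\psi,\phi):=\sum_af_a(\psi)f_a(\phi)=|\langle\psi|\tau^{-1/2}|\phi\rangle|^2 .
$$

When $\tau$ is the average state, this is the kernel of the pretty good measurement [15]. As an operator on $L^2(\mu)$, its nonzero eigenvalues are the nonzero $r_a$. Define

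$$
w(\psi,\phi)=\frac{d}{d\theta}k(e^{-i\theta H}\psi,e^{i\theta H}\phi)\Big|_{\theta=0}=\sum_{a,b}(D_{ba}-D_{ab})f_a(\psi)f_b(\phi).
$$

In the orthonormal system $f_a/\sqrt{r_a}$, $r_a>0$, the operator $w$ has the real antisymmetric matrix $W$. For real $\gamma$, it follows that

$$
\operatorname{tr}(k+i\gamma w)^q=Z+\gamma^2\,\frac q2\sum_{a,b}W_{ab}^2\Gamma_{ab}+O(\gamma^3).\tag{A4}
$$

Now put $g(\psi,\phi)=\langle\psi|H\tau^{-1/2}+\tau^{-1/2}H|\phi\rangle$. Differentiating the squared modulus that defines $k$ gives $w^2\le4k|g|^2$. Hence, pointwise,

$$
|k+i\gamma w|\le k+2\gamma^2|g|^2,\qquad |g(\psi,\phi)|^2\le2k(H\psi,\phi)+2k(H\phi,\psi).
$$

All these kernels are bounded and of finite rank. The trace of a $q$-th power is thus the integral of a cyclic product of $q$ kernel values, and we may bound it factor by factor:

$$
\operatorname{tr}(k+i\gamma w)^q\le Z+8q\gamma^2\operatorname{tr}(k^{q-1}k_H)+O(\gamma^4),\tag{A5}
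$$

where $k_H(\psi,\phi)=k(H\psi,\phi)=\sum_a\langle HO_aH\rangle_\psi f_a(\phi)$. By the eigenvalue equation and Cauchy–Schwarz,

$$
\operatorname{tr}(k^{q-1}k_H)=\sum_ar_a^{q-1}S(HO_aH,O_a)=\sum_ar_a^qQ(HO_aH,O_a)\le\sum_ar_a^qy_a .
$$

Comparing the coefficients of $\gamma^2$ in Eqs. (A4) and (A5), we find

$$
\sum_{a,b}W_{ab}^2\Gamma_{ab}\le16\sum_ar_a^qy_a .
$$

*Step 4: conclusion.* Substitution in Eq. (A3) gives

$$
\dot Z\le q\eta\sum_ar_a^q(2y_a-y_a^2)\le q\eta Z .
$$

This proves the claim for a Gaussian layer.

### A.3 Proof of Lemma 1 for a uniform layer

Rescale so that $\Delta_p=1$. The angle then has variance $s_p$. Let $\mathbb E_{\rm u}$ and $\mathbb E_{\rm g}$ denote the uniform and Gaussian averages with this variance, and put

$$
\delta(\omega)=\mathbb E_{\rm u}\cos\omega\theta-\mathbb E_{\rm g}\cos\omega\theta .
$$

The two distributions have equal second moments and fourth moments at most $3s_p^2$. On $[-3,3]$, the function $\delta$ and its first two derivatives are therefore bounded by $C\min\{s_p^2,s_p\}$.

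Multiply $\delta$ by a fixed smooth even cutoff with values in $[0,1]$, equal to one on $[-2,2]$ and supported in $[-3,3]$. Its Fourier series on $[-\pi,\pi]$ gives

$$
\delta(\omega)=\sum_{j\in\mathbb Z}c_je^{ij\omega}\quad(|\omega|\le2),\qquad |c_j|\le\min\Big\{2,\ \frac{C\min\{s_p^2,s_p\}}{1+j^2}\Big\}.
$$

Every nonnegative finite sum of exponentials $F$ with frequencies in $[-2,2]$ thus satisfies

$$
\mathbb E_{\rm u}F\le\mathbb E_{\rm g}F+\sum_j|c_j|F(j).
$$

This applies to $F(\theta)=S^\theta(A)$ and to $F(\theta)=\langle v|\tau^\theta|v\rangle$. We obtain

$$
\mathbb E_{\rm u}S^\theta\preceq\mathbb E_{\rm g}S^\theta+\sum_j|c_j|S^j,\qquad \mathbb E_{\rm u}\tau^\theta\preceq\mathbb E_{\rm g}\tau^\theta+\sum_j|c_j|\tau^j,
$$

where the superscript $j$ means rotation by the angle $j$.

Let $\tau_{\rm g}$ be the matrix constructed in Section A.2, and choose

$$
\tau_{\rm u}=\tau_{\rm g}+2\sum_j|c_j|^{3/4}\tau^j .
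$$

Since $|c_j|\le2|c_j|^{3/4}$, we have $\tau_{\rm u}\succeq\mathbb E_{\rm u}\tau^\theta$. Since $q\ge3$, we also have $(|c_j|^{1/4}/2)^q\le|c_j|^{3/4}$. Put

$$
\beta=\sum_j|c_j|^{3/4}\le C\min\{s_p^{3/2},s_p\}.
$$

Equation (A1), applied to the terms with $c_j\ne0$, gives

$$
Z(\mathbb E_{\rm u}S^\theta,\tau_{\rm u})\le\big(e^{qs_p/(q-1)^2}+\beta\big)Z(S,\tau).
$$

Directly from the definition,

$$
\operatorname{tr}\tau_{\rm u}\le\big(e^{s_p/(q-1)^2}+2\beta\big)\operatorname{tr}\tau .
$$

Both $Z^{1/q}$ and $\operatorname{tr}\tau$ therefore grow by at most $\exp[s_p/(q-1)^2+2\beta]$. Multiplying over the layers proves Lemma 1. ∎

### A.4 Proof of Proposition 1

Choose

$$
q=3+\lfloor\sqrt{s/\Lambda}\rfloor,\qquad \chi=\big\lceil(2e^{2\zeta}/\varepsilon^2)^q\big\rceil .
$$

Then $\zeta\le C\Lambda$, so $\chi\le B^C$.

At time $p$, take the basis $O_a$ associated with $(S_p,\tau_p)$, and let $\mathcal V_p$ be spanned by $f_1(\psi_p),\dots,f_\chi(\psi_p)$. If the basis has fewer than $\chi$ elements, use all of them. By Lemma 1, every $a>\chi$ satisfies $r_a\le e^\zeta\chi^{-1/q}$.

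Define $A_P=O$ and $A_p=U_{p+1}^\dagger A_{p+1}U_{p+1}$. Then $A_p$ depends only on $\theta_{p+1},\dots,\theta_P$, and $f=\langle A_p\rangle_{\psi_p}$. Apply the projectors entrywise, and set

$$
e_p=\mathbb E\,Q_{\tau_p}(\Pi_pA_p).
$$

The projector $\Pi_{p+1}$ does not act on $\theta_{p+1}$. Concavity, monotonicity and the first inequality of Lemma 1 therefore give

$$
\mathbb E\,Q_{\tau_p}(\Pi_{p+1}A_p)=\mathbb E\,Q_{U_{p+1}\tau_pU_{p+1}^\dagger}(\Pi_{p+1}A_{p+1})\le e_{p+1}.
$$

Expand $(\Pi_{p+1}-\Pi_p)A_p=\sum_ag_aO_a$, where the coefficients $g_a$ are functions of the later angles. By Pythagoras,

$$
\sum_a\|g_a\|^2\le e_{p+1}-e_p .
$$

Since $(\Pi_{p+1}-\Pi_p)f=\sum_ag_af_a(\psi_p)$, it follows that

$$
\|(I-\Phi_p)(\Pi_{p+1}-\Pi_p)f\|^2=\sum_{a>\chi}r_a\|g_a\|^2\le e^\zeta\chi^{-1/q}(e_{p+1}-e_p).
$$

The sum over $p$ telescopes, and $e_P=Q_{\tau_P}(O)\le2e^\zeta$. The total is at most $2e^{2\zeta}\chi^{-1/q}\le\varepsilon^2$. The functions $(\Pi_{p+1}-\Pi_p)f$ are mutually orthogonal and sum to $f-\Pi_0f$, which proves Eq. (1). ∎

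## Appendix B: Circuits that require many examples

To prove Theorem 3, we build a circuit that estimates $n$ sums of angles and rounds the estimates to one of many cells. Its output assigns an unknown value to each cell. Set

$$
n=\lfloor c_1\sqrt{sL}\rfloor,\qquad M=\lfloor N/4\rfloor,\qquad \ell=\big\lfloor\sqrt{s/n}/400\big\rfloor .
$$

We first choose $c_1$ small and then $\varepsilon_0$ small. Since $s\ge L\ge\ln(1/\varepsilon_0)$ and $N\ge s^2$, we may assume that $n$ is large and that

$$
n\le P,\qquad 10\le\ell\le\sqrt s\le M,\qquad 2M^n\le2^M .
$$

### B.1 Phase estimation

Use $n$ logical registers of dimension $M$ and one logical flag qubit. For $M\le j<2M$, the eigenvalue $j-N/2$ of $\frac12\sum_iY_i$ has multiplicity $\binom Nj\ge2^M$. For any chosen register, we can thus embed the logical space so that its basis state $|j\rangle$, $0\le j<M$, has eigenvalue $j$ plus a constant. The fixed unitaries $V_p$ can switch between these embeddings.

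Assign $\lfloor P/n\rfloor$ layers to each register. During the remaining layers, keep the logical space inside a single eigenspace. Register $i$ then acquires the phase $e^{-ij\varphi_i}$ on $|j\rangle$, where $\varphi_i$ is the sum of its angles.

Initialize each register in the sine state of Ref. [16], with amplitudes $a_j=\sqrt{2/M}\sin(\pi j/M)$. These satisfy $\sum_ja_ja_{j+1}=\cos(\pi/M)$. A measurement in the Fourier basis gives an outcome $\xi_i\in\mathbb Z_M$ with

$$
\mathbb E\big[e^{2\pi i(\xi_i-x_i)/M}\mid\Theta\big]=\cos(\pi/M),\qquad x_i=M\varphi_i/2\pi .
$$

Write $|\cdot|$ for distance on the circle of length $M$. The inequality $1-\cos(2\pi u/M)\ge8|u|^2/M^2$ then gives

$$
\mathbb E\big[|\xi_i-x_i|^2\mid\Theta\big]\le\pi^2/16<1 .\tag{B1}
$$

The variable $x_i$ has a symmetric log-concave density and standard deviation at least $\sqrt{s/n}/72$. A log-concave density on the line is at most the reciprocal of its standard deviation [17]. Reducing a unimodal density modulo $M$ increases its maximum by at most $1/M$. The density of $x_i$ on the circle is thus at most $73\sqrt{n/s}$.

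By Eq. (B1) and Chebyshev's inequality, the probability that $\xi_i$ lies in a given arc of $\ell$ sites is at most

$$
\tfrac19+73(\ell+6)\sqrt{n/s}\le\tfrac12 .
$$

The $\xi_i$ are independent, so every product of such arcs has probability at most $2^{-n}$.

### B.2 Stable rounding

We adapt the spherical-cube rounding of Kindler, O'Donnell, Rao and Wigderson [18], which is based on Holenstein's correlated sampling [19].

Let $b(j)=\sqrt{2/\ell}\sin(\pi j/\ell)$ for $0\le j<\ell$, and let $b$ vanish elsewhere on $\mathbb Z_M$. A unit shift changes $b$ by at most $\pi/\ell$ in Euclidean norm. Its overlap with a shift by $u$ is therefore nonnegative and at least $1-\pi^2|u|^2/(2\ell^2)$.

For $\xi\in\mathbb Z_M^n$, define the probability distribution $p_\xi(z)=\prod_ib(z_i-\xi_i)^2$. Draw an infinite sequence of independent uniform points $(z,v)\in\mathbb Z_M^n\times[0,1]$. Round $\xi$ to the first $z$ for which $v<p_\xi(z)$. The fibers of this map partition $\mathbb Z_M^n$ into cells. Each cell lies in a product of arcs of $\ell$ sites, and so has probability at most $2^{-n}$.

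Two points $\xi,\xi'$ fall in the same cell with probability at least

$$
\frac{\sum_z\min(p_\xi,p_{\xi'})}{\sum_z\max(p_\xi,p_{\xi'})}\ge\frac14\Big(\sum_z\sqrt{p_\xi p_{\xi'}}\Big)^2,
$$

by Cauchy–Schwarz. Let $\xi,\xi'$ be the outcomes of two independent runs with the same random $\Theta$. Equation (B1) gives $\mathbb E|\xi_i-\xi_i'|^2\le4$. Independence of the coordinates and Jensen's inequality bound the average probability of agreement from below by

$$
\tfrac14(1-2\pi^2/\ell^2)^{2n}\ge\kappa:=\tfrac14e^{-50n/\ell^2}.
$$

Fix a partition that attains at least this value. We have $n/\ell^2\le Cn^2/s$, while $n^2/s\le c_1^2L$ and $n/s\le c_1$. For small $c_1$ and $\varepsilon_0$, it follows that

$$
\kappa\ge\sqrt\varepsilon/4\ge640\,\varepsilon,\qquad \kappa2^n\ge e^{n/2}/4\ge32 .\tag{B2}
$$

Repeatedly merge two cells of probability at most $2^{-n}$, as long as such a pair exists. This leaves $D\le2^n$ cells, each of probability at most $2^{1-n}$. It does not decrease the probability of agreement.

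### B.3 Counting the unknown values

Let $\pi_a(\Theta)$ be the conditional probability of cell $a$, and let $G_{ab}=\mathbb E\,\pi_a\pi_b$. Then $\operatorname{tr}G\ge\kappa$. The row sums of this nonnegative matrix are the cell probabilities, so $\|G\|\le2^{1-n}$.

We use the restricted invertibility theorem in the form of Spielman and Srivastava [20]. A nonzero positive semidefinite $D\times D$ matrix $G$ has a principal submatrix of size $\lfloor\operatorname{tr}G/(4\|G\|)\rfloor$ whose least eigenvalue is at least $\operatorname{tr}G/(4D)$.

We can therefore select $2k$ cells, with $\kappa2^n/16\le2k\le\kappa2^n/8$, whose Gram matrix is at least $\kappa2^{-n}/4$. For $\mathbf c\in[-1,1]^{2k}$, put $f_{\mathbf c}=\frac12\sum_ac_a\pi_a$, where the sum runs over the selected cells. For arbitrary real coefficient vectors,

$$
\|f_{\mathbf c}-f_{\mathbf c'}\|\ge\frac{\kappa}{16}\,\frac{|\mathbf c-\mathbf c'|}{\sqrt{2k}} .\tag{B3}
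$$

Each $f_{\mathbf c}$ with $\mathbf c$ in the cube is the output of a global-rotation circuit. The last unitary applies the Fourier transforms and rotates the flag, controlled on the cell. It then embeds the two flag values in the eigenspaces of $m_z$ with eigenvalues $\pm(1-2M/N)$. These eigenspaces have dimension at least $2^M$, and $1-2M/N\ge1/2$. The conditional magnetization can thus be set to $c_a/2$ on each selected cell and to zero elsewhere.

Draw $\mathbf c$ uniformly from the cube, and fix the random seed of a learner that makes at most $k$ queries. Each exact label is a linear functional of $\mathbf c$. By orthogonalizing and adding queries, we may assume that the learner receives the coordinates of $\mathbf c$ along $k$ adaptively chosen orthonormal directions.

Project its output onto the span of the selected $\pi_a$, obtaining $f_{\hat{\mathbf c}}$. If the error is at most $\varepsilon$, Eqs. (B2) and (B3) give $|\hat{\mathbf c}-\mathbf c|\le\sqrt{2k}/40$.

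The vector of answers lies in a $k$-dimensional ball of radius $\sqrt{2k}$. Given the answers, the successful values of $\mathbf c$ lie in a $k$-dimensional ball of radius $\sqrt{2k}/40$. Successive applications of Fubini's theorem bound the volume of the success set by the product of these two volumes.

A $k$-dimensional ball of radius $R$ has volume at most $(2\pi eR^2/k)^{k/2}$. Dividing by the volume $4^k$ of the cube, we find that the success probability is at most $(\pi e/40)^k<1/4$. This bound survives averaging over the seed. Finally, Eq. (B2) gives

$$
k\ge e^{n/2}/128\ge\exp\big(c\sqrt{sL}\big),
$$

which proves Theorem 3. ∎
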